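\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\R{{\bf R}}\def\C{{\bf C}}\def\U{{\bf U}}
\def\cA{{\cal A}}\def\cL{{\cal L}}\def\cR{{\cal R}}
\def\d{{\rm d}}\def\Re{{\rm Re}\,}

\title{Hyperbolicity of Convex Elliptic Relative Equilibria of the Planar
Four-body Problem without a Dominant Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the elliptic relative equilibria generated by convex central configurations
of the planar four-body problem. If no mass exceeds the sum of the other three, we prove
that all eight essential Floquet multipliers lie off the unit circle, for every
eccentricity $e\in[0,1)$. No symmetry is assumed, so the instability theorem for the
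one-parameter family of rhombi is extended to a three-parameter family of quadrilaterals.
For arbitrary masses, we prove that $1$ is never an essential multiplier. The proof
compares the linearized operator with two operators of Lagrangian triangles, and
estimates their parameters by the circumradii of the configuration.
\end{abstract}

{\bf MS classification:} 70F10, 37J25, 34C25

{\bf Running title:} Hyperbolicity of Convex Elliptic Relative Equilibria.

\section{Introduction}
Four particles with masses $m_1,\dots,m_4>0$ and positions $q_1,\dots,q_4\in\R^2\cong\C$
move according to
\begin{align}\label{newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad
U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{align}
A configuration $a=(a_1,\dots,a_4)$ with $\sum m_ia_i=0$ is \emph{central} if
$\frac{\partial U}{\partial q_i}(a)=-\lambda m_ia_i$ for some $\lambda>0$ and all $i$.
It is \emph{convex} if the $a_i$ are the vertices of a strictly convex quadrilateral.
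Multiplying a central configuration by a Kepler orbit of eccentricity $e\in[0,1)$ gives
a periodic solution of \eqref{newton}, called an elliptic relative equilibrium (ERE).

Meyer and Schmidt \cite{MS} split the linearized system at an ERE into a translational
part, a Keplerian part and an essential part. For four bodies the essential part has
dimension eight, and we write $\gamma_{a,e}(t)$ for its fundamental solution. The ERE is
\emph{hyperbolic} if $\gamma_{a,e}(2\pi)$ has no eigenvalue on the unit circle $\U$.
This is the strongest form of linear instability.

For the Lagrangian triangle, the stability diagram was computed numerically in
\cite{MSS}, and studied by index theory in \cite{HLS} and by the trace formula in
\cite{HOW}. Liu \cite{Liu} compared the elliptic rhombus solutions with Lagrangian ones.
He proved their instability in an explicit region of shapes and eccentricities. Granting
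the numerical results of \cite{MSS}, he obtained their hyperbolicity for all shapes and
eccentricities. Comparison with Lagrangian solutions also gives the hyperbolicity of the
square and of the regular pentagon for all $e$; see Ou and Wang \cite{OW} and the
references there. Recently Hu and Wu \cite{HW1} determined the entire Lagrangian diagram.
This confirms the numerical input of \cite{Liu}, so the rhombus case is settled.

Without symmetry, the essential part need not split into two systems of dimension four,
and the configuration is not known explicitly as a function of the masses. Tomar
\cite{T1,T2} proved that the convex central configuration is unique for given masses and
cyclic order, and found a sharp bound for its Hessian. For $e=0$, Hu and Wu \cite{HW2}
proved that spectral stability requires one body to carry more than the fraction
$p_*=(9+\sqrt{69})/18\approx0.9615$ of the total mass. Their results for $e>0$ in that
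paper concern concave configurations. In \cite[Corollary 9.5]{HW3} they proved
hyperbolicity for generic convex configurations when $e$ is near $1$. We know of no
earlier result that treats all eccentricities for general convex configurations in an
explicit range of positive masses.

In this paper we obtain such a result under the condition
\begin{align}\label{mass}
\max_i m_i\le\tfrac12(m_1+m_2+m_3+m_4).
\end{align}
The essential part corresponds to a self-adjoint operator $\cA(a,e)$ with
$\omega$-boundary condition, defined in \eqref{A} below. Its $\omega$-Morse index and
nullity are described by the following lemma.

\begin{lemma}\label{lem:main}
Let $a$ be a convex four-body central configuration and let $e\in[0,1)$.
\begin{itemize}
\item[(i)] If \eqref{mass} holds, then $\cA(a,e)$ is positive definite for every
$\omega\in\U$.
\item[(ii)] For arbitrary positive masses, $\cA(a,e)$ is positive definite for $\omega=1$.
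\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:main}
Let $a$ be a convex four-body central configuration and let $e\in[0,1)$.
\begin{itemize}
\item[(i)] If \eqref{mass} holds, then the ERE is hyperbolic; i.e., none of the four
pairs of eigenvalues of $\gamma_{a,e}(2\pi)$ is on $\U$.
\item[(ii)] For arbitrary positive masses, $1$ is not an eigenvalue of
$\gamma_{a,e}(2\pi)$.
\end{itemize}
\end{theorem}

Condition \eqref{mass} holds whenever the two largest masses are equal. Thus (i) contains
all rhombi, which is the conclusion of \cite[Theorem 1.2]{Liu}, and all isosceles
trapezoids. It covers half of the volume of the mass simplex, in every cyclic order. Some
condition on the masses is necessary, since there are linearly stable convex kites whose
largest mass fraction is arbitrarily close to $p_*$ \cite[Theorem M]{HW2}. We do not claim
that the constant $1/2$ is optimal.

Besides older results, the proof quotes two recent ones, stated as Theorems
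\ref{thm:tomar} and \ref{thm:lag}. The first of them was proved with computer assistance.
All new estimates below can be checked by hand.

In Section 2 we write down the essential part. In Section 3 we bound $\cA(a,e)$ from below
by two Lagrangian operators, which reduces Lemma \ref{lem:main} to an estimate independent
of $e$. In Section 4 we establish this estimate and prove Theorem \ref{thm:main}. Three
inequalities in one variable are verified in the Appendix.

\section{Reduction to the Essential Operator}
We normalize $\sum m_i=1$ and $\lambda=1$, and number the bodies in cyclic order. Put
\[
a_{ij}=a_i-a_j,\quad r_{ij}=|a_{ij}|,\quad s_{ij}=r_{ij}^{-3},\quad
I_{ij}=m_im_jr_{ij}^2 .
\]
The equations of a central configuration become
\begin{align}\label{cc}
\sum_{j\ne i}m_j(s_{ij}-1)a_{ij}=0,\qquad 1\le i\le4.
\end{align}
The moment of inertia $I=\sum_{i<j}I_{ij}$ equals $U(a)$. Since $r^2+2/r\ge3$, we have
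\begin{align}\label{IS}
I=\tfrac13(I+2U(a))\ge S:=\sum_{i<j}m_im_j=\tfrac12\Big(1-\sum_i m_i^2\Big).
\end{align}
In particular, $S\ge1/4$ under \eqref{mass}.

Let $D_1=r_{13}$ and $D_2=r_{24}$ be the diagonals, and let $\ell_i$ be the distance from
$a_i$ to their intersection point. Let $T_l$ be the triangle of the three bodies other
than $l$. Its area is the fraction $t_l$ of the area of the quadrilateral, where
\[
t_1=\ell_3/D_1,\quad t_3=\ell_1/D_1,\quad t_2=\ell_4/D_2,\quad t_4=\ell_2/D_2 .
\]
Dziobek's relations (\cite{Dz}; see also \cite[Section 2]{T1}) give positive numbers
$P,x_1,\dots,x_4$ such that
\begin{align}\label{dz}
m_ix_i=Pt_i,\qquad s_{ij}=1+x_ix_j\ \text{ on the sides},\qquad
s_{13}=1-y_1,\quad s_{24}=1-y_2,
\end{align}
where $y_1=x_1x_3$ and $y_2=x_2x_4$. Hence every side is shorter than $1$, and
$D_1,D_2>1$.

Give $\C^4$ the Hermitian norm $\|z\|^2=\sum m_i|z_i|^2$, and let $W$ be the orthogonal
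complement of ${\bf 1}=(1,1,1,1)$ and $a$. We also regard $W$ as a real Euclidean space of
dimension four, on which $J$ denotes multiplication by $\sqrt{-1}$. For a real symmetric
operator $K$ on $W$, we write $K[z]$ for its quadratic form. By \eqref{dz}, the vector
$d=(x_1,-x_2,x_3,-x_4)$ lies in $W$, and $s_{ij}=1-d_id_j$ for all $i\neq j$. For $z\in W$
set $z_{ij}=z_i-z_j$, $\zeta_{ij}=z_{ij}/a_{ij}$, and
\[
\cR(z)=\sum_{i<j}s_{ij}I_{ij}(\Re\zeta_{ij})^2,\qquad w(z)=\sum_i m_id_iz_i,\qquad
g=\|d\|^2,\qquad \rho=\min_{z\in W,\,\|z\|=1}\cR(z).
\]

\begin{proposition}\label{prop:red}
With the true anomaly $t$ as time, the essential part is
\begin{align}\label{ess}
u''+2Ju'=\frac{Ku}{1+e\cos t},\qquad u(t)\in W,
\end{align}
where
\begin{align}\label{K}
K[z]=3\cR(z)-|w(z)|^2,\qquad \cR(z)+\cR(Jz)=\|z\|^2+|w(z)|^2 .
\end{align}
\end{proposition}
\begin{proof}
Equation \eqref{ess} is the reduction of \cite{MS} (see also \cite[(2.6)]{HW2}), with
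\[
K[z]=\|z\|^2+D^2U(a)(z,z)=\|z\|^2+3\cR(z)-\sum_{i<j}m_im_js_{ij}|z_{ij}|^2.
\]
The last sum is $\cR(z)+\cR(Jz)$. Since $\sum m_iz_i=\sum m_id_i=0$, we have
$\sum_{i<j}m_im_j|z_{ij}|^2=\|z\|^2$ and
$\sum_{i<j}m_im_jd_id_j|z_{ij}|^2=-|w(z)|^2$. This gives \eqref{K}.
\end{proof}

The first identity in \eqref{K} appears in \cite[Section 3]{T1}. We use the following
sharp bound for it.

\begin{theorem}[Tomar \cite{T2}, stated in Section 1.3 of \cite{T1}]\label{thm:tomar}
At every convex four-body central configuration, the Hessian $K$ is at least two thirds of
its radial part $3\cR$. Equivalently,
\begin{align}\label{tomar}
|w(z)|^2\le\cR(z),\qquad z\in W.
\end{align}
\end{theorem}

For $\omega\in\U$, consider the $W^{2,2}$ functions $u:[0,2\pi]\to W\otimes_{\R}\C$ with
$u(2\pi)=\omega u(0)$ and $u'(2\pi)=\omega u'(0)$. On this domain define
\begin{align}\label{A}
\cA(a,e)=-\frac{\d^2}{\d t^2}-2J\frac{\d}{\d t}+\frac{K}{1+e\cos t}.
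\end{align}
This operator is self-adjoint and bounded below, and has compact resolvent. By
\eqref{ess}, its kernel is nonzero exactly when $\omega$ is an eigenvalue of
$\gamma_{a,e}(2\pi)$.

\section{The $\omega$-Morse Indices by Comparison with Lagrangian Solutions}
For $0<k\le3/2$, let $\cL(k,e)$ be the operator \eqref{A} on $\R^2$ with
$K={\rm diag}(3-k,k)$. It is the essential operator of the elliptic Lagrangian solution
with mass parameter $\beta=4k(3-k)$.

\begin{theorem}\label{thm:lag}
Let $e\in[0,1)$.
\begin{itemize}
\item[(i)] {\rm (Hu--Wu \cite{HW1})} If $3/20\le k\le3/2$, then $\ker\cL(k,e)=0$ for every
$\omega\in\U$.
\item[(ii)] {\rm (Hu--Long--Sun \cite[Theorem 1.1]{HLS})} If $0<k\le3/2$, then
$\ker\cL(k,e)=0$ for $\omega=1$.
\end{itemize}
\end{theorem}

Part (i) is read from \cite{HW1} as follows. By Theorem 1.2 there, the largest $\beta$
admitting a multiplier on $\U$ is $b_-(e)=5+e^2-2\sqrt{2(1-e^2)(2+e^2)}$ for $e\le e_c$,
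and is the upper antiperiodic curve $\beta_m(e)$ for $e\ge e_c$. The function $b_-$ is
increasing, and $b_-(e_c)=\beta_m(e_c)$. Section 3.3 there shows that the curve $\beta_m$
lies in $k<3/20$.

\begin{lemma}\label{lem:lag}
In both cases of Theorem \ref{thm:lag}, $\cL(k,e)$ is positive definite.
\end{lemma}
\begin{proof}
Put $h=1+e\cos t$ and $v=\exp(Jt)u$. Since $h''+h=1$, the quadratic form of $\cL(3/2,e)$ is
\[
\int_0^{2\pi}\Big(|v'|^2-|v|^2+\frac{3|v|^2}{2h}\Big)\d t
=\int_0^{2\pi}\Big(h^2|(v/h)'|^2+\frac{|v|^2}{2h}\Big)\d t,
\]
which is positive (cf. \cite{HLS}). The lowest eigenvalue is continuous in $k$, and by
Theorem \ref{thm:lag} it does not vanish in the stated ranges.
\end{proof}

We now remove a nonnegative form from $K$ so that the remainder splits. For $\delta\in\C$
with $|\delta|\le1$, define
\[
K_\delta[z]=K[z]-\tfrac12\big(|w(z)|^2+\Re(\delta\,w(z)^2)\big)\le K[z].
\]
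By \eqref{K}, $K_\delta[z]+K_\delta[Jz]=3\|z\|^2$, so $K_\delta-\frac32$ anticommutes with
$J$. Thus $J$ maps the eigenspace of an eigenvalue $k$ onto that of $3-k$. It follows that
$W$ is the orthogonal sum of two $J$-invariant planes on which $K_\delta$ equals
${\rm diag}(3-k_j,k_j)$, where $k_1\le k_2\le3/2$. If $k_1>0$, we obtain
\begin{align}\label{comp}
\cA(a,e)\ge\cL(k_1,e)\oplus\cL(k_2,e).
\end{align}
Let $k_*$ be the maximum of the least eigenvalue $k_1$ over $|\delta|\le1$.

\begin{proposition}\label{prop:k}
\begin{itemize}
\item[(i)] We always have $k_*\ge\frac32\rho$.
\item[(ii)] If $\rho\ge3/40$ and $g\ge9/40$, then $k_*\ge3/20$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{tomar}, $K_0[z]=3\cR(z)-\frac32|w(z)|^2\ge\frac32\cR(z)$. This proves (i).

For (ii), put $\rho_0=3/40$. We may assume $k_*<3/2$. Let $\Gamma$ range over the
nonnegative symmetric operators on $W$ of trace one. The function
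${\rm tr}(K_\delta\Gamma)$ is affine in each variable, so by the minimax theorem it has a
saddle point $(\delta,\Gamma)$, with value $k_*$. The range of $\Gamma$ lies in the lowest
eigenspace $E$ of $K_\delta$, and $JE\perp E$. Hence there are a Hermitian orthonormal
basis $v_1,v_2$ of $W$ and weights $p_1,p_2\ge0$ with $p_1+p_2=1$ such that
$\Gamma=\sum p_jv_jv_j^T$. Put $b_j=|w(v_j)|^2$, so that $b_1+b_2=g\ge3\rho_0$. Maximizing
over $\delta$ gives
\begin{align*}
k_*&=\sum_jp_jK[v_j]-\frac12\sum_jp_jb_j+\frac12\Big|\sum_jp_jw(v_j)^2\Big|\\
&\ge\sum_jp_jK[v_j]-\min(p_1b_1,p_2b_2).
\end{align*}
By \eqref{tomar}, $K[v_j]\ge2\cR(v_j)\ge2\max(\rho_0,b_j)$.

If one of the $b_j$, say $b_2$, is at least $2\rho_0$, then
$k_*\ge2p_1\rho_0+p_2b_2\ge2\rho_0$. Otherwise both $b_j$ lie in $(\rho_0,2\rho_0)$. Then
$K[v_j]-2\rho_0\ge2(b_j-\rho_0)\ge b_j(b_j/\rho_0-1)$. The two numbers $b_j/\rho_0-1$ are
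positive and have sum at least one. Therefore
\[
k_*-2\rho_0\ge\sum_jp_jb_j(b_j/\rho_0-1)-\min(p_1b_1,p_2b_2)\ge0.\qedhere
\]
\end{proof}

\section{The Hyperbolicity without a Dominant Mass}
By Section 3, it remains to bound $\rho$ from below. We first do this in terms of the four
triangles $T_l$. We then estimate their shapes, and finally use \eqref{mass}.

\subsection{A lower bound by circumradii}
Let $R_l$ be the circumradius of $T_l$, and put $c_l=R_l^{-2}$. If $T_l$ has vertices
$i,j,k$, set
\[
\Delta_l=z_ia_{jk}+z_ja_{ki}+z_ka_{ij},\qquad N_l(z)=m_im_jm_k|\Delta_l|^2,\qquad
F=\min_{z\in W,\,\|z\|=1}\sum_{l=1}^4c_lN_l(z).
\]
Put $\mu_1=m_1+m_3$, $\mu_2=m_2+m_4$, and
\[
\tau=\frac{\ell_1\ell_3}{\ell_1\ell_3+\ell_2\ell_4},\qquad
\sigma_1=(1-\tau)y_1,\qquad \sigma_2=\tau y_2,\qquad
\kappa=\frac{\mu_2\sigma_1+\mu_1\sigma_2}{1-\sigma_1-\sigma_2}.
\]
Note that $\sigma_1+\sigma_2\le\max(y_1,y_2)<1$.

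\begin{proposition}\label{prop:rho}
For every convex central configuration,
$\displaystyle\frac{4\rho}{1+\rho}\ge\frac{F}{1+\kappa}$.
\end{proposition}
\begin{proof}
Take $z\in W$ with $\|z\|=1$ and $\cR(z)=\rho$. By \eqref{K} and \eqref{tomar},
$\cR(Jz)\le1$. Put $\alpha=(1-\rho)/(1+\rho)$ and
$\xi_{ij}=\bar\zeta_{ij}+\alpha\zeta_{ij}$. Then
\begin{align}\label{E1}
{\cal E}:=\sum_{i<j}s_{ij}I_{ij}|\xi_{ij}|^2
=(1+\alpha)^2\cR(z)+(1-\alpha)^2\cR(Jz)\le\frac{4\rho}{1+\rho}.
\end{align}

{\bf Step 1.} Let $V_{ij}=|s_{ij}-1|I_{ij}=P^2t_it_jr_{ij}^2$. In particular,
$V_{13}=y_1I_{13}=P^2\ell_1\ell_3$ and $V_{24}=y_2I_{24}=P^2\ell_2\ell_4$. By \eqref{cc},
\[
\sum_{i<j}(s_{ij}-1)I_{ij}\zeta_{ij}=\sum_{i<j}m_im_j(s_{ij}-1)\bar a_{ij}z_{ij}=0,
\]
and likewise $\sum_{i<j}(s_{ij}-1)I_{ij}=0$. Thus
\[
\sum_{\rm sides}V_{ij}\xi_{ij}=V_{13}\xi_{13}+V_{24}\xi_{24},\qquad
\sum_{\rm sides}V_{ij}=V_{13}+V_{24}.
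\]
The Cauchy--Schwarz inequality on the four sides now gives
\begin{align}\label{E2}
{\cal E}\ge\sum_{i<j}I_{ij}|\xi_{ij}|^2-v\,|\xi_{13}-\xi_{24}|^2,\qquad
v=\frac{V_{13}V_{24}}{V_{13}+V_{24}}=\sigma_1I_{13}=\sigma_2I_{24}.
\end{align}

{\bf Step 2.} We use the standard Hodge decomposition on a complete graph. Give the
antisymmetric arrays $Z=(Z_{ij})$ the norm $\|Z\|^2=\sum_{i<j}m_im_j|Z_{ij}|^2$. The
orthogonal projection of $Z$ onto the arrays of the form $(\phi_i-\phi_j)$ is the array
$Z^1$ with $\phi_i=\sum_jm_jZ_{ij}$. Put $Z^0=Z-Z^1$. Expanding the squares shows that
\begin{align}\label{hodge}
\|Z^1\|^2=\sum_im_i|\phi_i|^2,\qquad
\|Z^0\|^2=\sum_{i<j<k}m_im_jm_k|Z_{ij}+Z_{jk}+Z_{ki}|^2 .
\end{align}
The functional $f(Z)=Z_{13}/a_{13}-Z_{24}/a_{24}$ has squared norm $1/I_{13}+1/I_{24}$. Its
restriction to the arrays $(\phi_i-\phi_j)$ has squared norm $\mu_1/I_{13}+\mu_2/I_{24}$.
So its restriction to their orthogonal complement has squared norm
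$\mu_2/I_{13}+\mu_1/I_{24}$. With $B_0=\mu_2\sigma_1+\mu_1\sigma_2$ and
$B_1=\mu_1\sigma_1+\mu_2\sigma_2$, it follows that
\[
v|f(Z)|^2\le\big(\sqrt{B_0}\,\|Z^0\|+\sqrt{B_1}\,\|Z^1\|\big)^2
\le\frac{B_0}{1-B_1}\|Z^0\|^2+\|Z^1\|^2 .
\]
Take $Z_{ij}=a_{ij}\xi_{ij}$. Since $B_0+B_1=\sigma_1+\sigma_2$, \eqref{E2} yields
\begin{align}\label{E3}
{\cal E}\ge\|Z^0\|^2/(1+\kappa).
\end{align}

{\bf Step 3.} We have $Z_{ij}=(a_{ij}/\bar a_{ij})\bar z_{ij}+\alpha z_{ij}$, and the second
term sums to zero around each triangle. Move the origin to the circumcenter of $T_l$. Then
$\bar a_i=R_l^2/a_i$ and $a_{ij}/\bar a_{ij}=-a_ia_j/R_l^2$ on $T_l$. Hence
\[
Z_{ij}+Z_{jk}+Z_{ki}=-R_l^{-2}\sum_{\rm cyclic}\bar z_ia_ia_{jk}
=a_ia_ja_kR_l^{-4}\,\overline{\Delta_l},
\]
which has modulus $|\Delta_l|/R_l$. By \eqref{hodge}, $\|Z^0\|^2=\sum c_lN_l(z)\ge F$.
Together with \eqref{E1} and \eqref{E3}, this proves the proposition.
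\end{proof}

\begin{lemma}\label{lem:F}
We have $F\ge I\min_lc_l$. If $1\le c\le c'$, $c_1\ge1$, $c_3\ge c$ and $c_2,c_4\ge c'$,
then
\[
F\ge I+(c-1)(I_{12}+I_{14})+(c'-1)I_{13}.
\]
\end{lemma}
\begin{proof}
Let $z\in W$ be a unit vector. The Cauchy--Binet formula for the orthogonal vectors
${\bf 1},a,z$ gives $\sum N_l=I$, and the first assertion follows. For $\eta\in\C$ we have
\[
n(\eta):=\sum_{j\ne1}m_j|z_{j1}-\eta a_{j1}|^2\ge1,
\]
because $z$ is orthogonal to ${\bf 1}$ and $a$. Direct substitution gives
$N_2+N_4=I_{13}\,n(\zeta_{13})\ge I_{13}$. The Cauchy--Binet formula for the two vectors
$(a_{j1})_{j\neq1}$ and $(z_{j1})_{j\neq1}$ gives
\[
N_2+N_3+N_4=(I_{12}+I_{13}+I_{14})\min_\eta n(\eta)\ge I_{12}+I_{13}+I_{14}.
\]
It remains to use
$\sum c_lN_l\ge\sum N_l+(c-1)(N_2+N_3+N_4)+(c'-c)(N_2+N_4)$.
\end{proof}

\subsection{Some estimates on the shape}
Let $\theta_i$ be the interior angle at $a_i$. By shifting the labels cyclically, and then
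exchanging opposite labels if necessary, we assume from now on that
\begin{align}\label{label}
\ell_1\ell_3\le\ell_2\ell_4,\qquad x_1\le x_3,\qquad x_2\le x_4.
\end{align}
By the intersecting chords theorem, the first condition says that $a_3$ lies in the closed
circumdisk of $T_3$. Equivalently, $\theta_2+\theta_4\le\pi$. It also gives $\tau\le1/2$.
By \eqref{dz}, the other two conditions give $r_{12}\ge r_{23}\ge r_{34}$ and
$r_{12}\ge r_{14}\ge r_{34}$.

\begin{lemma}\label{lem:shape}
Under \eqref{label}, the following hold.
\begin{itemize}
\item[(i)] $m_1\ge m_3$, $t_3\ge1/2$, and $g\ge g_0:=\mu_1y_1+\mu_2y_2$.
\item[(ii)] $\pi/3\le\theta_1\le2\pi/3$, $\theta_3\ge\pi/2$, and $D_2^2\le3$.
\item[(iii)] $c_l\ge1$ for all $l$; $c_2,c_4\ge4-D_1^2$; and
$c_3\ge\min\{4-D_2^2,\ 16/(1+D_2^2)^2\}$.
\item[(iv)] $t_1\ge\ell_1\ell_3\ge1-D_1^{-2}\ge\frac23y_1$.
\item[(v)] $y_1+y_2<0.9553$ and $D_1^2<8/5$.
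\item[(vi)] $\displaystyle\sigma_1\le\frac{y_1D_2^2}{D_2^2+\frac83y_1}$ and
$\displaystyle\sigma_2\le\frac{4y_2}{4+(4-D_1^2)D_2^2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The bodies $2$ and $4$ are at least as close to $a_3$ as to $a_1$. So is the
intersection point of the diagonals, and hence $\ell_1\ge\ell_3$. Similarly
$\ell_2\ge\ell_4$. Albouy, Fu and Sun \cite{AFS} proved that if the masses at the ends of a
diagonal are unequal, then the lighter body is closer to the other diagonal. Therefore
$m_1\ge m_3$. Moreover,
\[
m_1x_1^2+m_3x_3^2-\mu_1y_1=P(x_3-x_1)(t_3-t_1)\ge0,
\]
and the same holds for the other diagonal. Adding the two gives $g\ge g_0$.

(ii) Let $\theta$ be an interior angle, $r,r'<1$ its two sides, and $D>1$ the opposite
diagonal. The function $r^2+r'^2-2rr'\cos\theta$ is convex on $[0,1]^2$, so
$D^2\le\max(1,2-2\cos\theta)$. Thus
\begin{align}\label{angle}
\theta\ge2\arcsin(D/2)>\pi/3.
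\end{align}
Comparing sides in $T_2$ and $T_4$ gives $\theta_1\le\theta_3$. Since
$\pi\le\theta_1+\theta_3\le4\pi/3$, the bounds on $\theta_1$ and $\theta_3$ follow. Then
\eqref{angle} gives $D_2^2\le3$.

(iii) The unit disk centered at $a_1$ contains $a_2$ and $a_4$. So it contains the minor
arcs of radius one that join them. It does not contain $a_3$, and hence
$\theta_3\le\pi-\arcsin(D_2/2)$. With \eqref{angle}, this gives $\sin\theta_3\ge D_2/2$, so
$c_1=4\sin^2\theta_3/D_2^2\ge1$. The same argument applies to each triangle.

Put $\psi=2\arcsin(D_1/2)$. By \eqref{angle} and $\theta_2+\theta_4\le\pi$, both
$\theta_2$ and $\theta_4$ lie in $[\psi,\pi-\psi]$. Hence
\begin{align}\label{sine}
\sin^2\theta_2,\ \sin^2\theta_4\ \ge\ D_1^2(4-D_1^2)/4,
\end{align}
which is the bound for $c_2$ and $c_4$.

Let the diagonal $13$ divide $\theta_1$ into $\theta'$ and $\theta''$. The projections of
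$a_{21}$ and $a_{41}$ on the direction of $a_{31}$ are at least $D_1/2$. Therefore
$D_2\ge\frac12D_1(\tan\theta'+\tan\theta'')\ge\tan(\theta_1/2)$. Thus
$2\arcsin(D_2/2)\le\theta_1\le2\arctan D_2$. The bound for $c_3=4\sin^2\theta_1/D_2^2$
follows from the concavity of the sine.

(iv) By \eqref{label} and Stewart's theorem,
\[
\ell_1D_1=\ell_1^2+\ell_1\ell_3\le\ell_1^2+\ell_2\ell_4=t_2r_{12}^2+t_4r_{14}^2\le1.
\]
So $D_1/2\le\ell_1\le1/D_1$, which gives the first two inequalities. The third is
$1-X^{3/2}\le\frac32(1-X)$ for $X=D_1^{-2}$.

(v) Put $Y=y_1+y_2$ and $X=\sqrt{y_1y_2}\le Y/2$. By \eqref{dz}, both $s_{12}s_{34}$ and
$s_{14}s_{23}$ are at least $(1+X)^2$. Ptolemy's inequality gives
$D_1D_2\le2(1+X)^{-2/3}$. After cubing, this reads $8Y\le7-2X+7X^2$. By convexity in $X$,
either $8Y\le7$ or $7Y^2-36Y+28\ge0$. As $Y<2$, we obtain $Y\le(18-8\sqrt2)/7<0.9553$.

By (iv), $D_2^2\ge4\ell_2\ell_4\ge4(1-D_1^{-2})$. If $D_1^2\ge8/5$, then $D_2^2\ge3/2$ and
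$Y>0.505+0.455$, a contradiction.

(vi) The first bound follows from (iv) and $\ell_2\ell_4\le D_2^2/4$. For the second, we
compute the areas of the four triangles and use \eqref{sine}:
\[
\frac{\tau}{1-\tau}=\frac{D_1^2t_1t_3}{D_2^2t_2t_4}
=\frac{D_1^2\sin\theta_1\sin\theta_3}{D_2^2\sin\theta_2\sin\theta_4}
\le\frac4{(4-D_1^2)D_2^2}.\qedhere
\]
\end{proof}

The next lemma shows that $c_3$ can be small only if $m_3$ is not small compared with
$m_2$ and $m_4$.

\begin{lemma}\label{lem:c3}
Under \eqref{label}, $(1.9-c_3)(I_{12}+I_{14})\le0.802\,m_1m_3$.
\end{lemma}
\begin{proof}
We may assume $c_3<1.9$. Then Lemma \ref{lem:shape} gives $D_2^2>1.9$, $y_2>0.618$ and
$y_2\sin\theta_1>0.535$. Put $\Phi(r)=r^{-2}-r$ and $r_*=r_{23}+r_{34}-1\in(0,1)$. By
\eqref{dz},
\[
\frac{m_2}{m_3}=\frac{t_2}{t_3}\cdot\frac{s_{34}-1}{y_2}
=\frac{\Phi(r_{34})\sin\theta_4}{r_{12}\,y_2\sin\theta_1}.
\]
Since $r_{12}<1$, it follows that $I_{12}\le m_1m_3\Phi(r_{34})/0.535$. In the same way,
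$I_{14}\le m_1m_3\Phi(r_{23})/0.535$. As $\Phi$ is convex and $\Phi(1)=0$,
\begin{align}\label{Ibound}
I_{12}+I_{14}\le m_1m_3\,\Phi(r_*)/0.535 .
\end{align}

{\bf Claim.} $3-c_3\le2r_*$.

The claim gives $0<1.9-c_3\le2r_*-1.1$. The lemma then follows from \eqref{Ibound} and
\eqref{app2}, because $0.429/0.535<0.802$.

To prove the claim, let $C$ be the circumcircle of $T_3$ and let $B$ be the closed unit
disk centered at $a_1$. Write $c_3=4\cos^2\varphi$, where $\pi/6<\varphi\le\pi/3$. The arc
$C\setminus B$ subtends the angle $2\varphi$ at $a_1$. Since $a_3$ lies inside or on $C$
and outside $B$, the ray from $a_1$ through $a_3$ meets this arc. It divides $2\varphi$
into angles $\varphi_2$ and $\varphi_4$, on the sides of $a_2$ and $a_4$ respectively. Let
$a_2'$ and $a_4'$ be the corresponding endpoints of the arc.

The center of $C$ lies in $B$, as $R_3\le1$. By the convexity of $B$, the point of $C$
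nearest to $a_3$ therefore lies on $C\setminus B$. Starting from this point, travel along
$C$ through $a_2'$ and $a_2$ to $a_1$. The distance to $a_3$ first increases and then
possibly decreases, and it ends at $D_1>r_{23}$. So $a_2$ is reached while the distance is
still increasing. Using $D_1>1$, we get
\[
1>r_{23}\ge|a_2'-a_3|\ge2\sin(\varphi_2/2).
\]
Similarly $1>r_{34}\ge2\sin(\varphi_4/2)$. Thus $\varphi_2,\varphi_4<\pi/3$, and the
concavity of the sine gives $r_*\ge2\sin(\varphi-\pi/6)$. Finally,
$3-c_3=4\sin(\varphi-\pi/6)\sin(\varphi+\pi/6)\le2r_*$.
\end{proof}

\subsection{The mass condition and the proof of the main theorem}
We shall use the following remark several times: two masses with sum $\mu$, each at most
$1/2$, have product at least $\frac12(\mu-\frac12)$.

\begin{lemma}\label{lem:Fmass}
Assume \eqref{mass} and \eqref{label}. Then $F\ge S+2m_1m_3$. Moreover:
\begin{itemize}
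\item[(i)] if $D_2^2\le8/5$, then $F>0.51$;
\item[(ii)] if $D_2^2>8/5$, then $y_2>0.5058$, $y_1<0.45$, $D_1^2<1.49$, and
\[
F\ge S+0.9\,m_1(1-m_1)\ge0.454.
\]
\end{itemize}
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:F} and \ref{lem:shape} and by \eqref{IS}, for
$1\le c\le\min(c_3,4-D_1^2)$ we have
\begin{align}\label{F1}
F\ge S+(c-1)(I_{12}+I_{14})+(3-D_1^2)D_1^2\,m_1m_3 .
\end{align}
Since $1<D_1^2<2$, the choice $c=1$ gives the first assertion. Next, we have
$1-r^2\le\frac23(r^{-1}-r^2)$ and $V_{12}+V_{14}\le P^2t_1=m_1m_3y_1/t_3\le2m_1m_3y_1$.
Hence
\begin{align}\label{F2}
I_{12}+I_{14}\ge m_1\mu_2-\tfrac43y_1m_1m_3 .
\end{align}

(i) Here $c_2,c_3,c_4>2.3$. Suppose first that $\cos\theta_3\ge-2/5$. Since
$\theta_3\ge\pi/2$, we have $c_1=4\sin^2\theta_3/D_2^2\ge2.1$. Thus $F\ge2.1S\ge0.525$.

Suppose now that $\cos\theta_3<-2/5$. Then $D_2^2\ge2.8\,r_{34}^2$, and so
\[
D_2(s_{34}-1)\ge2.8^{3/2}D_2^{-2}-D_2>1.6.
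\]
Both $a_1$ and $a_3$ are within distance one of $a_2$, so $\ell_2\le1$ and $t_4\le1/D_2$.
By \eqref{dz} and Lemma \ref{lem:shape}(iv),
\[
\frac{m_4}{m_1}=\frac{t_4\,y_1}{t_1(s_{34}-1)}\le\frac{3}{2D_2(s_{34}-1)}<1 .
\]
Thus $m_3,m_4\le m_1$. Together with $m_2\le1/2$, this gives $m_1\ge1/6$ and
\[
\sum_i m_i^2\le m_2^2+m_1(1-m_2)\le\tfrac14+\tfrac12m_1.
\]
Now \eqref{F1} with $c=2.3$, \eqref{F2} and \eqref{app1} give
\[
F\ge S+1.3\,m_1(1-m_1)\ge\tfrac38-\tfrac14m_1+1.3\,m_1(1-m_1).
\]
The right-hand side is concave, and it exceeds $0.51$ at $m_1=1/6$ and at $m_1=1/2$.

(ii) The bounds on $y_2$, $y_1$ and $D_1$ follow from $D_2^2>8/5$ and Lemma
\ref{lem:shape}(v). Take $c=\min(c_3,1.9)$ in \eqref{F1}. By Lemma \ref{lem:c3}, \eqref{F2}
and \eqref{app1},
\[
F\ge S+0.9\,m_1\mu_2+(1.709-0.802)m_1m_3\ge S+0.9\,m_1(1-m_1).
\]
By \eqref{dz} and Lemma \ref{lem:shape}(iv),
\[
\frac{m_2m_4}{m_1m_3}=\frac{t_2t_4\,y_1}{t_1t_3\,y_2}\le\frac{3D_1^2}{8y_2}<1.11 .
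\]
If $m_1<1/5$, then $\mu_2>3/5$ and $m_2m_4>1/20>1.11\,m_1m_3$, which is impossible. So
$1/5\le m_1\le1/2$. The masses $m_2,m_3,m_4$ are at most $1/2$ and have sum $1-m_1$, so
their squares add up to at most $\frac14+(\frac12-m_1)^2$. It follows that
\[
S+0.9\,m_1(1-m_1)\ge1.9\,m_1(1-m_1)+\tfrac12(\tfrac12-m_1).
\]
This concave function equals $0.454$ at $m_1=1/5$ and $0.475$ at $m_1=1/2$.
\end{proof}

\begin{proposition}\label{prop:final}
Assume \eqref{mass}. Then either $\rho\ge1/10$, or both $\rho\ge3/40$ and $g\ge9/40$.
\end{proposition}
\begin{proof}
Label the bodies as in \eqref{label}. By Proposition \ref{prop:rho} and $g\ge g_0$, it
suffices to prove that
\begin{align}\label{goal}
\frac F{1+\kappa}\ge\frac{12}{43}\quad\text{in all cases},\qquad\qquad
\frac F{1+\kappa}\ge\frac4{11}\quad\text{if } g_0<0.225 .
\end{align}
We use Lemma \ref{lem:shape}(vi), whose first bound increases with $y_1$ and $D_2$. We also
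use
\[
\sigma_1\le y_1,\qquad\sigma_2\le\frac{y_2}2,\qquad
\kappa\le\frac{\max(\sigma_1,\sigma_2)}{1-\sigma_1-\sigma_2},
\]
and the fact that $\sigma_1+\sigma_2\le(y_1+y_2)/2$ whenever $y_1\le y_2$.

{\bf Case 1: $D_2^2\le8/5$.} Here $F>0.51$ and $y_1,y_2<0.506$. Hence $\sigma_1<0.275$,
$\sigma_2<0.253$ and $\sigma_1+\sigma_2<0.506$. So $\kappa<0.557$, and the first inequality
in \eqref{goal} holds.

Let $g_0<0.225$, so that $\min(y_1,y_2)<0.225$. If $y_1\le y_2$, then $\sigma_1<0.225$ and
$\sigma_1+\sigma_2<0.366$. If $y_2\le y_1$, then $D_2^2<1.186$, $\sigma_1<0.237$ and
$\sigma_2<0.113$. In both cases $\kappa<0.253/0.634<0.4$. Since $0.51/1.4>4/11$, the second
inequality holds.

{\bf Case 2: $D_2^2>8/5$.} Here $y_1<0.45<y_2$, so $\sigma_1+\sigma_2<0.478$. From
$D_2^2\le3$ we get $\sigma_1<0.322$. From $D_1^2<1.49$ and \eqref{app3} we get
$\sigma_2<0.3$. Hence $\kappa<0.617$, and $F/(1+\kappa)>0.454/1.617>12/43$.

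Let $g_0<0.225$. Then $y_1<0.225$, $D_1^2<1.186$ and $\mu_2<0.45$. Consequently
$\sigma_1\le0.1875$, and $\sigma_2<0.275$ by \eqref{app3}.

If $\mu_2\le1/4$, then $\kappa<0.275/0.5375<0.512$ and
\[
F\ge S+2m_1m_3\ge\mu_1\mu_2+\tfrac32(\mu_1-\tfrac12)
=\tfrac34-\tfrac12\mu_2-\mu_2^2\ge\tfrac9{16}>\tfrac4{11}\cdot1.512 .
\]

If $1/4\le\mu_2<0.45$, then $y_1<(0.225-\frac12\mu_2)/(1-\mu_2)\le2/15$, so
$\sigma_1<0.12$. This gives
\begin{align}\label{last}
\frac4{11}(1+\kappa)\le\frac4{11}\Big(1+\frac{0.275\,\mu_1+0.12\,\mu_2}{0.605}\Big)
<0.53-0.09\,\mu_2 .
\end{align}
On the other hand, $F\ge\mu_1\mu_2+m_1(\mu_1-m_1)+0.9\,m_1(1-m_1)$. For fixed $\mu_1$, the
right-hand side is concave in $m_1\in[\mu_1/2,1/2]$. Its value at $m_1=\mu_1/2$ exceeds its
value at $m_1=1/2$ by $0.025\,\mu_2^2$. Therefore
\[
F\ge0.475+\tfrac12\mu_2-\mu_2^2 .
\]
This concave function equals $0.5375$ at $\mu_2=1/4$ and $0.4975$ at $\mu_2=0.45$. At these
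two points the last expression in \eqref{last} equals $0.5075$ and $0.4895$. Hence
$F>\frac4{11}(1+\kappa)$, and \eqref{goal} is proved.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Under \eqref{mass}, Propositions \ref{prop:final} and \ref{prop:k} give $k_*\ge3/20$.
Choose $\delta$ attaining $k_*$, so that $3/20\le k_1\le k_2\le3/2$. By \eqref{comp} and
Lemma \ref{lem:lag}, $\cA(a,e)$ is positive definite for every $\omega\in\U$. This is (i).

For arbitrary masses, Lemma \ref{lem:F} gives $F>0$. Then $\rho>0$ by Proposition
\ref{prop:rho}, and $k_*>0$ by Proposition \ref{prop:k}(i). Now (ii) follows from
\eqref{comp} and Lemma \ref{lem:lag} with $\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An eigenvalue $\omega\in\U$ of $\gamma_{a,e}(2\pi)$ gives a nonzero element of the kernel
of $\cA(a,e)$ with the $\omega$-boundary condition. Lemma \ref{lem:main} excludes this for
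every $\omega\in\U$ under \eqref{mass}, and for $\omega=1$ for all masses.
\end{proof}

\appendix
\section{Elementary Computations}
For $c\ge1.9$, let $H_c(X)=(3-X)X-\frac43(c-1)(1-X^{-3/2})$. The minimum of
$2X+1.8X^{-5/2}$ over $X>0$ is $2.8\cdot2.25^{2/7}>3$. Hence
$H_c'(X)\le3-2X-1.8X^{-5/2}<0$. Evaluating at the right endpoints, we obtain
\begin{align}\label{app1}
H_{1.9}(X)>1.709\ \text{ on }[1,1.49],\qquad H_{2.3}(X)>1.36\ \text{ on }[1,1.6].
\end{align}
These bounds are used with $X=D_1^2$, for which $1-X^{-3/2}=y_1$.

The function $1/\Phi(r)=r^2/(1-r^3)$ is convex on $(0,1)$, since its power series has
nonnegative coefficients. At $r=0.73$ it has value $0.8722\ldots$ and slope $4.671\ldots$,
so the tangent line there vanishes to the left of $0.55$. Thus $1/\Phi(r)\ge4.67(r-0.55)$
for $0.55\le r<1$, and
\begin{align}\label{app2}
(2r-1.1)\,\Phi(r)<0.429,\qquad0.55\le r<1 .
\end{align}

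For $b>0$, the minimum of $bD^2+4D^{-3}$ over $D>0$ is $\frac53b\,(6/b)^{2/5}$. It exceeds
$2.8$ for $b=0.75$, and it exceeds $2.9$ for $b=0.77$. Rearranging, we get
\begin{align}\label{app3}
\frac{4(1-D^{-3})}{4+2.5D^2}<0.3,\qquad\frac{4(1-D^{-3})}{4+2.8D^2}<0.275,\qquad D>0 .
\end{align}

\end{document}
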